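\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\nel}{O(R^{-\infty})}
\DeclareMathOperator{\dv}{div}

\title[Log-Sobolev inequalities: a Liouville theorem]{Sharp weighted log-Sobolev inequalities: a Liouville theorem without finite energy and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Euler--Lagrange equation of the sharp $L^p$-log-Sobolev inequality $(p>1)$ on a convex cone with a log-concave homogeneous weight. We prove that a nonzero nonnegative solution is a Gaussian as soon as its mass in balls of radius $R$ is $o(R/(\log R)^{1/p'})$. Neither minimality nor finite energy is assumed, and the norm need not be smooth, strictly convex or symmetric. There are non-Gaussian solutions with linear mass growth, and for $p=2$ and the Euclidean norm we reach the optimal condition $o(R)$. As an application, we determine all nonnegative critical points of the log-Sobolev functional on weighted convex sets with maximal volume growth.
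\end{abstract}
\maketitle

\section{Introduction}

The sharp Euclidean $L^p$-log-Sobolev inequality is due to Weissler \cite{W} for $p=2$, to Del Pino and Dolbeault \cite{DD} for $1<p<n$, and to Gentil \cite{Ge} for all $p>1$. Balogh, Don and Krist\'aly \cite[Theorem 1.1]{BDK} extended it to an open convex cone $E\subseteq\R^n$ with a log-concave $\mathcal C^1$ weight $\omega$, homogeneous of degree $\tau\ge0$. With $N=n+\tau$ and $d\mu=\omega\,dx$, their inequality reads
\begin{equation}\label{LSI}
\int_E|u|^p\log|u|^p\,d\mu\le\frac Np\log\Big(\mathcal L_{\omega,p}\int_E|\nabla u|^p\,d\mu\Big)\quad\text{whenever }\int_E|u|^p\,d\mu=1,
\end{equation}
where $\mathcal L_{\omega,p}$ is explicit and sharp. They also proved that the only extremals are Gaussians. After a normalization, a nonnegative extremal solves
\begin{equation}\label{EL}
-\omega^{-1}\dv\big(\omega|\nabla u|^{p-2}\nabla u\big)=u^{p-1}\log u^p\ \text{ in }E,\qquad \omega|\nabla u|^{p-2}\partial_\nu u=0\ \text{ on }\partial E.
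\end{equation}

The aim of this paper is to strengthen the rigidity part of their theorem. We show that the Gaussians are singled out by equation \eqref{EL} and a mild growth condition, which allows infinite mass. The growth exponent that we obtain is optimal.

We first fix the notation. Let $n\ge2$, $p>1$ and $p'=p/(p-1)$. A \emph{gauge} $\|\cdot\|$ is a convex, positively $1$-homogeneous function on $\R^n$ which is positive away from the origin. We put $\|\xi\|_*=\max_{\|x\|\le1}x\cdot\xi$ and $J(\xi)=\|\xi\|_*^p/p$. We write $B_R=\{x\in E:|x|<R\}$, and $W^{1,p}(\omega;\Omega)$ is the space of weakly differentiable functions on $\Omega$ with $u,\nabla u\in L^p(\mu)$.

A function $u\ge0$ is a \emph{weak solution} if $u\in W^{1,p}(\omega;B_R)$ for all $R$ and there is a measurable field $Z$, with $Z\in\partial J(-\nabla u)$ a.e., such that
\begin{equation}\label{weak}
-\int_EZ\cdot\nabla\varphi\,d\mu=\int_Eu^{p-1}\log(u^p)\,\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
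\end{equation}
For the Euclidean norm this is the usual weak form of \eqref{EL}. Our main result is the following.

\begin{theorem}\label{T1} $($Case $p>1)$
Let $E\subseteq\R^n$ be an open convex cone, $\omega\colon E\to(0,\infty)$ a log-concave homogeneous weight of degree $\tau\ge0$, and $\|\cdot\|$ any gauge. Let $u\not\equiv0$ be a nonnegative weak solution such that
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac{(\log R)^{1/p'}}{R}\int_{B_R}u^p\,d\mu=0.
\end{equation}
Then there is $x_0\in\overline E\cap(-\overline E)$ such that
\begin{equation}\label{Gauss}
u(x)=U_{x_0}(x):=\exp\Big(\frac Np-\frac{\|x-x_0\|^{p'}}{p'}\Big).
\end{equation}
Conversely, all these functions are weak solutions.
\end{theorem}

Condition \eqref{growth} holds if $u\in L^p(\mu)$, and also if $\limsup_{|x|\to\infty}u<1$ (Remark \ref{decay}). In the classical quadratic case the logarithm can be removed.

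\begin{theorem}\label{T2} $($Case $p=2)$
If $p=2$ and $\|\cdot\|$ is the Euclidean norm, then Theorem \ref{T1} holds with \eqref{growth} replaced by
\[
\liminf_{R\to\infty}\frac1R\int_{B_R}u^2\,d\mu=0.
\]
\end{theorem}

Linear growth cannot be allowed. Indeed, take the Euclidean norm and any cone of the form $E=\R\times E'$. Then
\[
u(x_1,x')=\exp\Big(\frac{N-1}p-\frac{|x'|^{p'}}{p'}\Big)
\]
is a positive solution for every $p>1$, and its mass in $B_R$ is comparable to $R$. Hence Theorem \ref{T2} is optimal, and Theorem \ref{T1} is optimal up to the factor $(\log R)^{1/p'}$. We do not know whether this factor is needed when $p\ne2$ or the gauge is not Euclidean.

Earlier uniqueness results for \eqref{EL} concern decaying solutions on $\R^n$ and pass through radial symmetry and ordinary differential equations. See d'Avenia, Montefusco and Squassina \cite{AMS} and Troy \cite{Tr} for $p=2$, and the use in \cite{DD} of the work of Serrin and Tang \cite{ST} for $p<n$. Subsequent work on \eqref{LSI} treats minimizers and almost minimizers. The inequality was extended to ${\sf CD}(0,N)$ spaces in \cite{BKT}. Its extremals were characterized by Nobili and Violo \cite{NV} on essentially non-branching spaces and studied by Krist\'aly \cite{Kr} on Finsler manifolds, and stability in $\R^n$ is considered in \cite{BK2}.

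For the critical Sobolev equation, finite energy solutions on convex cones were classified by Ciraolo, Figalli and Roncoroni \cite{CFR} for smooth uniformly convex norms. Results without finite energy appear in \cite{CDGL,Le}. For the Gagliardo--Nirenberg equation, Catino, Monticelli and Roncoroni \cite{CMR} prove rigidity of critical points under nonnegative Ricci curvature, together with a classification in $\R^n$ under a condition on annuli.

As in \cite{CFR}, and as in the entropy formula of Kotschwar and Ni \cite{KN}, our basic tool is an integrated Bochner formula. For an arbitrary gauge it cannot be applied to $u$, since no second order regularity is available. It cannot be localized either, since the linearized operator has no ellipticity bounds. We apply it instead to smooth solutions of auxiliary Neumann problems on large convex sets (Proposition \ref{aux}). Condition \eqref{growth} provides annuli on which $u$ is smaller than every power of the radius. On the balls bounded by these annuli, Picone's inequality \cite{AH} shows that the auxiliary solutions are very close to $u$. The outcome is a first order equation for $u$, which we solve by volume comparison.

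As an application we classify critical points, and here neither the cone nor the homogeneity has to be assumed. We call $(E,\omega)$ \emph{admissible} if $E$ is open and convex, $\omega>0$, the function $\omega^{1/\tau}$ is concave ($\omega$ is constant if $\tau=0$), and
\[
\vartheta:=\lim_{r\to\infty}r^{-N}\mu(\{x\in E:\|x\|<r\})>0.
\]
These are ${\sf CD}(0,N)$ spaces with positive asymptotic volume ratio, the setting of \cite{BKT}. A point $x_0\in\overline E$ is a \emph{vertex} if $E-x_0$ is a cone and $\omega(x_0+\cdot)$ is homogeneous of degree $\tau$. The pairs in Theorem \ref{T1} are admissible by \cite[Proposition 2.1]{BDK} (no smoothness is needed for this), and their vertices are the points of $\overline E\cap(-\overline E)$. Put
\[
\I=\int_E\|-\nabla u\|_*^p\,d\mu,\qquad \M=\int_E|u|^p\,d\mu,\qquad \En=\int_E|u|^p\log|u|^p\,d\mu,
\]
\[
\D(u)=\frac Np\log\frac{\I}{\M}-\frac{\En}{\M}+\log\M .
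\]
Thus \eqref{LSI} gives the infimum of $\D$. A nonzero $u\in W^{1,p}(\omega;E)$ with finite $\En$ is a \emph{critical point} if the right derivative of $t\mapsto\D(u+t\varphi)$ at $0$ is nonnegative for all $\varphi\in C_c^\infty(\R^n)$. This is the usual notion when $J$ is differentiable.

\begin{theorem}\label{T3}
Let $(E,\omega)$ be admissible, $p>1$, and $\|\cdot\|$ any gauge. The nonnegative critical points of $\D$ are exactly the functions $c\,e^{-\lambda\|x-x_0\|^{p'}}$, where $c,\lambda>0$ and $x_0$ is a vertex. In particular, there are none unless $E$ is a cone and $\omega$ is homogeneous, up to a translation.
\end{theorem}

Since extremals are critical points, Theorem \ref{T3} contains the characterization of equality in \cite[Theorem 1.1]{BDK}. For $p=2$ and the Euclidean norm it is close to the rigidity of the $\mathcal W$-entropy proved by Kuwada and Li \cite{KL}. We also show that log-concavity cannot be dropped (Proposition \ref{nec}).

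Section \ref{S2} contains basic facts on admissible pairs and the construction of the annuli. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preparatory results}\label{S2}

In Sections \ref{S2} and \ref{S3} the pair $(E,\omega)$ is admissible. Integrals are taken with respect to $\mu$ unless another measure is shown. We set $\kappa=N/(N-1)$. By concavity,
\begin{equation}\label{contr}
\omega(y+t(x-y))\ge t^\tau\omega(x)\qquad\text{for }y\in\overline E,\ x\in E,\ 0<t\le1.
\end{equation}

\begin{proposition}\label{basic}
\begin{itemize}
\item[(i)] For $y\in\overline E$, the ratio $r^{-N}\mu(\{x\in E:\|x-y\|<r\})$ is nonincreasing in $r$ and tends to $\vartheta$. If it is constant, then $y$ is a vertex.
\item[(ii)] $C_c^\infty(\R^n)$ is dense in $W^{1,p}(\omega;E)$. Functions with bounded support can be approximated with uniformly bounded supports.
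\item[(iii)] For $\varphi\in W^{1,p}(\omega;E)$, $M=\int|\varphi|^p$ and $\varepsilon>0$,
\begin{gather}
\|\varphi\|_{L^{\kappa p}}^p\le C\|\varphi\|_{L^p}^{p-1}\|\nabla\varphi\|_{L^p},\label{Sob}\\
\int|\varphi|^p\log|\varphi|^p\le M\log M+\varepsilon\int|\nabla\varphi|^p+C_\varepsilon M.\label{rough}
\end{gather}
\end{itemize}
\end{proposition}

\begin{proof}
(i) The map $x\mapsto y+t(x-y)$ sends the ball of radius $r$ into the ball of radius $tr$. By \eqref{contr}, it multiplies measures by at least $t^N$. This gives the monotonicity, and the limit does not depend on $y$ by the triangle inequality. If the ratio is constant, these inclusions of open convex sets are equalities, and equality holds in \eqref{contr}. Hence $y$ is a vertex.

(ii) Fix $y\in E$. By \eqref{contr}, composition with $x\mapsto y+t(x-y)$ is bounded on $L^p(\mu)$, uniformly for $t\in[1/2,1]$, and it tends strongly to the identity as $t\uparrow1$. For $t<1$ the composed function is a Sobolev function in a neighborhood of $\overline E$. It remains to cut off and mollify.

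(iii) By \cite[Theorem 1.1]{BK}, every bounded set $S$ has Minkowski content at least $c\,\mu(S)^{1/\kappa}$. The coarea formula gives $\|g\|_{L^\kappa}\le C\|\nabla g\|_{L^1}$, and the choice $g=|\varphi|^p$ yields \eqref{Sob}. By Jensen's inequality and \eqref{Sob},
\[
\int|\varphi|^p\log\frac{|\varphi|^p}M\le NM\log\big(CM^{-1/p}\|\nabla\varphi\|_{L^p}\big),
\]
and \eqref{rough} follows.
\end{proof}

Let $u$ be a nonnegative weak solution. By \eqref{Sob} we have $u^{p-1}\log u^p\in L^{p'}(B_R)$ for all $R$. Hence \eqref{weak} holds for every $\varphi\in W^{1,p}(\omega;E)$ with bounded support. We shall often use the identities
\[
-Z\cdot\nabla u=\|-\nabla u\|_*^p=\|Z\|^{p'}.
\]
Let $\eta\ge0$ be Lipschitz with bounded support. Testing with $\eta^pu$ and using Young's inequality, we get
\begin{equation}\label{Cac0}
c\int|\nabla(\eta u)|^p\le C\int|\nabla\eta|^pu^p+\int\eta^pu^p\log u^p.
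\end{equation}
If also $\eta\le1$, then \eqref{rough} and the bound $\eta^p|\log\eta^p|\le1$ give, with $M=\int(\eta u)^p$,
\begin{equation}\label{Cac}
c\int|\nabla(\eta u)|^p+M\log\frac1M\le C_0\big(1+\|\nabla\eta\|_\infty^p\big)\int_{\{\eta>0\}}u^p.
\end{equation}

\begin{remark}\label{decay}\rm
Suppose that $u\le\theta<1$ outside $B_{R_0}$. Then \eqref{Cac0} gives $\int\eta^pu^p\le C\int|\nabla\eta|^pu^p$ for $\eta$ vanishing on $B_{R_0}$. Since $\mu(B_R)\le CR^N$, we may take $\eta=e^{-\delta|x|}\min\{1,(|x|-R_0)_+\}$. Letting $\delta\to0$, we obtain $u\in L^p(\mu)$.
\end{remark}

Along a given sequence $R\to\infty$, a quantity is called \emph{negligible}, written $\nel$, if it is $O(R^{-m})$ for every $m$. It is \emph{moderate} if it is $O(R^m)$ for some $m$. We set $A_R=B_R\setminus B_{R-1}$.

\begin{proposition}\label{gap}
If a nonnegative weak solution satisfies \eqref{growth}, then there is a sequence $R\to\infty$ along which $\int_{B_R}(u^p+u^{\kappa p}+|\nabla u|^p)$ is moderate and
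\[
\int_{A_R}\big(u^p+u^p|\log u|+|\nabla u|^p\big)=\nel.
\]
\end{proposition}

\begin{proof}
For a radius $R$, let $m(r)$ be the integral of $u^p$ over $\{||x|-R|<r\}$. Fix an integer $j_0\ge2eC_0$, and for $j\ge j_0$ let $d_j=(2eC_0/j)^{1/p}\le1$. Assume that $m(r)\le e^{-j}$ and $r>1$. Apply \eqref{Cac} with a radial $\eta$ which passes linearly from $1$ to $0$ as $||x|-R|$ goes from $r-d_j$ to $r$. Since $m(r-d_j)\le M\le e^{-j}$, we get
\[
j\,m(r-d_j)\le2C_0d_j^{-p}e^{-j},\qquad\text{that is,}\qquad m(r-d_j)\le e^{-j-1}.
\]
As $\sum_{j\le k}d_j\le Ck^{1/p'}$, iteration shows that for large $L$
\begin{equation}\label{iter}
m(L)\le e^{-j_0}\quad\Longrightarrow\quad m(2)\le\exp(-cL^{p'}).
\end{equation}

By \eqref{growth} there are $S\to\infty$ and $\delta\to0$, with $\delta\ge1/\log S$, such that $\int_{B_S}u^p\le\delta^2S(\log S)^{-1/p'}$. Let $L=\delta^{-1}(\log S)^{1/p'}$. The set $B_S\setminus B_{S/2}$ contains at least $S/(8L)$ disjoint annuli of width $2L$. One of them, with middle radius $R$, has $m(L)\le8\delta$. By \eqref{iter}, $m(2)\le S^{-c\delta^{-p'}}$, which is negligible.

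Now \eqref{Cac} and \eqref{Sob} show that $\int_{A_R}(|\nabla u|^p+u^{\kappa p})$ is negligible. The logarithmic term is handled by $u^p|\log u|\le C(u^{p/2}+u^{\kappa p})$ and the Cauchy--Schwarz inequality. The moderate bounds follow from \eqref{Cac}, \eqref{Sob} and $\int_{B_S}u^p\le 2R$.
\end{proof}

\section{Proof of Theorem \ref{T1}: the case $p>1$}\label{S3}

Let $H(\xi)=\|\xi/p\|_*^p$. If $\psi=e^{-w/p}$, then $e^{-w}H(\nabla w)=\|-\nabla\psi\|_*^p$. The next proposition is the only place in this section where second derivatives occur.

\begin{proposition}\label{aux}
Let $\Omega\subset E$ be bounded, open and convex, and let $V\in W^{1,p}(\omega;\Omega)$ be bounded. There are $w\in W^{1,p}(\omega;\Omega)$, with $2\inf V\le w\le2\sup V$, and $\Theta\ge0$ with the following properties. If $\sigma=e^{-w}$, $s=V-w$ and $I=\int_\Omega\sigma(w-2V)$, then
\begin{gather}
\int_\Omega\sigma H(\nabla w)\le I,\qquad\int_\Omega e^{-V}(w-2V)\le\int_\Omega e^{-V}H(\nabla V),\label{a1}\\
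\Theta\le2N\Big(N\int_\Omega\sigma-pI\Big)+C\int_\Omega\sigma\big(s^2+(1+\|V\|_\infty)|s|\big),\label{a2}
\end{gather}
where $C=C(N,p)$. Moreover, for every measurable $Q\Subset\Omega$,
\begin{equation}\label{a3}
(p-1)\int_Q\sigma H(\nabla w)\le\int_Q\sigma(N+2V-w)+\Big(\Theta\int_Q\sigma\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: smooth data.} Let $\Omega_j\Subset\Omega$ be smooth convex domains increasing to $\Omega$. Mollifying $\omega^{1/\tau}$ and $V$, we obtain smooth $\omega_j$ and $V_j$ on $\overline\Omega_j$ such that $\omega_j^{1/\tau}$ is concave, $\sup_{\Omega_j}|\omega_j/\omega-1|\to0$, $\inf V\le V_j\le\sup V$ and $V_j\to V$ a.e. If $\tau=0$, we take $\omega_j=\omega$. Let $d\mu_j=\omega_j1_{\Omega_j}dx$ and $\dv_jX=\omega_j^{-1}\dv(\omega_jX)$.

Approximate $\|\cdot\|_*$ by gauges whose squares are smooth, with positive definite Hessian, away from the origin. Mollify the corresponding functions $H$, and translate their graphs so that the minimum lies at the origin. This gives smooth $H_j\ge0=H_j(0)$ such that $D^2H_j$ is comparable to $(1+|\xi|)^{p-2}{\rm Id}$, with constants depending on $j$, and $|H_j-H|\le o(1)(1+H)$.

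Put $L_j(\xi)=\xi\cdot DH_j(\xi)-H_j(\xi)$. This is the Legendre transform of $H_j$ evaluated at $DH_j(\xi)$. Comparing $\xi\cdot DH_j(\xi)$ with the difference quotients of the convex function $t\mapsto H_j(t\xi)$, we find
\begin{equation}\label{HL}
|H_j-H|+|L_j-(p-1)H|\le o(1)(1+H)\qquad\text{uniformly on }\R^n.
\end{equation}

Minimize $\int e^{-w}\big(H_j(\nabla w)+2V_j-w-1\big)d\mu_j$ among the $w\in W^{1,p}(\Omega_j)$ with $|w|\le2\|V\|_\infty+1$. The function $t\mapsto e^{-t}(2V_j-t-1)$ decreases for $t<2V_j$ and increases for $t>2V_j$. By truncation, a minimizer $w_j$ satisfies $2\inf V\le w_j\le2\sup V$, so the constraint is inactive. With $a_j=DH_j(\nabla w_j)$, it solves
\begin{equation}\label{eqj}
P_j:=\dv_ja_j=L_j(\nabla w_j)+w_j-2V_j\ \text{ in }\Omega_j,\qquad a_j\cdot\nu=0\ \text{ on }\partial\Omega_j.
\end{equation}
This is a nondegenerate conormal problem with smooth data, whose right side grows at most like $|\nabla w_j|^p$. Its bounded weak solutions lie in $C^{1,\beta}(\overline\Omega_j)$ by \cite[Theorem 2]{Li}. By Schauder theory they are smooth up to the boundary.

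\emph{Step 2: the Bochner inequality.} In this step we omit the index on $w,a,P$. We write $\sigma=e^{-w}$ and
\[
W=L_j(\nabla w)-P=2V_j-w.
\]
Integration by parts gives, for smooth $g$,
\begin{equation}\label{ibp}
\int\sigma\,a\cdot\nabla g\,d\mu_j=\int\sigma g\,(a\cdot\nabla w-P)\,d\mu_j=\int\sigma g\,\big(H_j(\nabla w)+W\big)\,d\mu_j.
\end{equation}
Let $X=(a\cdot\nabla)a$. Since $X\cdot\nabla w=a\cdot\nabla[L_j(\nabla w)]$, we have
\[
\dv_j(\sigma X)=\sigma\big(\operatorname{tr}((Da)^2)-D^2\log\omega_j(a,a)-a\cdot\nabla W\big).
\]
The matrix $Da=D^2H_j\,D^2w$ has real eigenvalues, and $\omega_j^{1/\tau}$ is concave. Therefore
\[
\operatorname{tr}((Da)^2)-D^2\log\omega_j(a,a)\ge\frac{(\dv a)^2}n+\frac{(a\cdot\nabla\log\omega_j)^2}\tau\ge\frac{P^2}N,
\]
where the terms with $\omega_j$ are absent if $\tau=0$. On $\partial\Omega_j$ the field $a$ is tangent, so $X\cdot\nu=-D\nu\,a\cdot a\le0$ by convexity. It follows that $\int\sigma P^2d\mu_j\le N\int\sigma\,a\cdot\nabla W\,d\mu_j$.

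Write $W=w+2s_j$ with $s_j=V_j-w$. Using \eqref{ibp} with $g=1$ and with $g=s_j$, we obtain
\[
\frac1N\int\sigma P^2d\mu_j\le\int\sigma P\,d\mu_j+2\int\sigma s_j\big(H_j(\nabla w)+W\big)d\mu_j.
\]
By \eqref{HL} and $L_j(\nabla w)=P+W$, for large $j$ we have $|H_j(\nabla w)+W|\le C(|P-N|+1+\|V\|_\infty)$. Expanding $(P-N)^2$ and using Young's inequality, we arrive at
\begin{equation}\label{Boch}
\int\sigma(P-N)^2d\mu_j\le2N\int\sigma(N-P)\,d\mu_j+C\int\sigma\big(s_j^2+(1+\|V\|_\infty)|s_j|\big)d\mu_j.
\end{equation}

\emph{Step 3: the limit.} Let $\sigma_j=e^{-w_j}$. By \eqref{ibp} with $g=1$,
\[
\int\sigma_jH_j(\nabla w_j)\,d\mu_j=\int\sigma_j(w_j-2V_j)\,d\mu_j,
\]
which is bounded. Along a subsequence, $w_j\to w$ a.e. and weakly in $W^{1,p}_{\rm loc}(\Omega)$, and the right side tends to $I$. Weak lower semicontinuity, applied to $e^{-w_j/p}$, gives the first inequality in \eqref{a1}.

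For the second one, test \eqref{eqj} with $e^{-V}$ and use $a_j\cdot\nabla V\le H_j(\nabla V)+L_j(\nabla w_j)$. This yields
\[
\int e^{-V}(w_j-2V_j)\,d\mu_j\le\int e^{-V}H_j(\nabla V)\,d\mu_j,
\]
and we let $j\to\infty$.

Put $\Theta=\limsup_j\int\sigma_j(P_j-N)^2d\mu_j$. By \eqref{ibp} and \eqref{HL},
\[
\int\sigma_jP_j\,d\mu_j=\int\sigma_j(H_j+L_j)(\nabla w_j)\,d\mu_j\to pI,
\]
so \eqref{Boch} gives \eqref{a2}. Finally, by lower semicontinuity, \eqref{HL} and \eqref{eqj},
\[
(p-1)\int_Q\sigma H(\nabla w)\le\liminf_j\int_Q\sigma_jL_j(\nabla w_j)\,d\mu_j=\liminf_j\int_Q\sigma_j(P_j+2V_j-w_j)\,d\mu_j.
\]
Now \eqref{a3} follows from the Cauchy--Schwarz inequality applied to $P_j-N$.
\end{proof}

\subsection{Reduction to a first order equation}
Let $u$ be a nonnegative weak solution satisfying \eqref{growth}, and let $R$ run through the sequence of Proposition \ref{gap}. We write $\I_R,\M_R,\En_R$ for the integrals $\I,\M,\En$ taken over $B_R$. We put
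\[
\rho=u^p,\qquad v=-\log\rho,\qquad\eta=\min\{1,(R-|x|)_+\},
\]
with $\rho v=0$ where $u=0$. Testing \eqref{weak} with $\eta u$ gives
\begin{equation}\label{energy}
\I_R=\En_R+\nel=-\int_{B_R}\rho v+\nel.
\end{equation}

\begin{proposition}\label{first}
If $\limsup_R(N\M_R-p\I_R)\le0$, then
\begin{equation}\label{eik}
(p-1)\|-\nabla u\|_*^p=u^p\,(N-\log u^p)\quad\text{a.e. in }E.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon_R$ be the larger of $R^{-\log R}$ and the integral over $A_R$ in Proposition \ref{gap}. Set
\[
T=\big(\log R\,\log(1/\varepsilon_R)\big)^{1/2}.
\]
Then $T$ is moderate, while $e^{-cT}$ and $e^{CT}\varepsilon_R^c$ are negligible for all $c,C>0$. Let
\[
V=\min\{\max\{v,-T\},4pT\}.
\]
Thus $e^{-V/p}$ is a truncation of $u$, and $V\in W^{1,p}(\omega;B_R)$. Since $\mu(B_R)$ and $\int_{B_R}\rho^\kappa$ are moderate,
\begin{equation}\label{trunc}
\int_{B_R}\big(|e^{-V}-\rho|+|e^{-V}V-\rho v|\big)=\nel.
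\end{equation}
Let $w,\sigma,s,I,\Theta$ be given by Proposition \ref{aux} on $\Omega=B_R$, and put $\psi=\sigma^{1/p}$. Note that $\sigma\le e^{2T}$ and $|s|\le CT$.

\emph{Step 1: $\sigma$ is close to $\rho$.} We have $\int_{B_R}e^{-V}H(\nabla V)\le\I_R$. Hence the second inequality in \eqref{a1}, together with \eqref{energy} and \eqref{trunc}, gives
\begin{equation}\label{B}
-\int_{B_R}e^{-V}s\le\nel.
\end{equation}

Next let $\delta=e^{-3T}$ and $t=u/(u+\delta)$, and test \eqref{weak} with $\eta\psi^p(u+\delta)^{1-p}$. Young's inequality gives Picone's inequality
\[
p\psi^{p-1}\frac{Z\cdot(-\nabla\psi)}{(u+\delta)^{p-1}}-(p-1)\psi^p\frac{\|Z\|^{p'}}{(u+\delta)^p}\le\|-\nabla\psi\|_*^p.
\]
By the first inequality in \eqref{a1}, we obtain
\[
-\int_{B_R}\eta\,t^{p-1}v\,\sigma\le I+e^{2T}\delta^{1-p}\int_{A_R}|Z|=I+\nel,
\]
where $t^{p-1}v=0$ if $u=0$.

We compare $\eta t^{p-1}v$ with $V$. Where $u\le1$, we have $0\le v\le3pT-p\log t$. Thus $\eta t^{p-1}v\le\min\{v,4pT\}=V$ there, for large $R$. Where $u>1$, we have $V\ge v$ and
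\[
\eta t^{p-1}v-v=(1-\eta t^{p-1})|v|\le u^p1_{A_R}+C\delta.
\]
Both $e^{2T}\varepsilon_R$ and $e^{2T}\delta\mu(B_R)$ are negligible. It follows that $-\int_{B_R}V\sigma\le I+\nel$, that is,
\[
\int_{B_R}\sigma s\le\nel.
\]

Add this to \eqref{B}, and let $q=\max\{\sigma,e^{-V}\}$. Since
\[
(\sigma-e^{-V})s=q(1-e^{-|s|})|s|\ge\frac{qs^2}{1+|s|},
\]
the integral $\int_{B_R}qs^2$ is negligible. As $q\le e^{1-V}+qs^2$, the integral $\int_{B_R}q$ is moderate, so $\int_{B_R}q|s|$ is negligible too. Using $|\sigma-e^{-V}|\le q|s|$ and \eqref{trunc}, we conclude that
\begin{equation}\label{close}
\int_{B_R}\big(\sigma s^2+T\sigma|s|+|\sigma-\rho|+|\sigma V-\rho v|\big)=\nel.
\end{equation}

\emph{Step 2: conclusion.} By \eqref{close} and \eqref{energy},
\[
I=-\int_{B_R}\sigma(V+s)=\I_R+\nel,\qquad\int_{B_R}\sigma=\M_R+\nel.
\]
Hence \eqref{a2} and the hypothesis give $\Theta\to0$. Also $\psi\to u$ in $L^p_{\rm loc}(E)$. We pass to the limit in \eqref{a3}, using \eqref{close} and lower semicontinuity. For every measurable $Q\Subset E$ this yields
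\[
(p-1)\int_Q\|-\nabla u\|_*^p\le\int_Q\rho\,(N+v).
\]
So $\rho(N+v)-(p-1)\|-\nabla u\|_*^p$ is nonnegative a.e. By \eqref{energy}, its integral over $B_R$ equals $N\M_R-p\I_R+\nel$. By the hypothesis, it vanishes a.e.
\end{proof}

\subsection{Identification of the solution}

\begin{proposition}\label{rigid}
Let $u\not\equiv0$ be a nonnegative weak solution satisfying \eqref{eik}. Then $u=U_{x_0}$ for some vertex $x_0$.
\end{proposition}

\begin{proof}
By \eqref{eik} we have $u^p\le e^N$. So we can write $u^p=\exp(N-(p-1)f^{p'})$ with $0\le f\le\infty$. The truncations $f_k=\min\{k,\max\{f,1/k\}\}$ are Lipschitz functions of $u$, and \eqref{eik} gives $\|\nabla f_k\|_*\le1$. Since $E$ is convex and $u\not\equiv0$, the function $f$ is finite and
\begin{equation}\label{lip}
f(x)\le f(y)+\|x-y\|\qquad\text{on }\overline E.
\end{equation}
Moreover, $\|\nabla f\|_*=1$ a.e. on $\{f>0\}$. In particular, the level sets $\{f=r\}$ with $r>0$ are null.

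Put $a=Z/u^{p-1}$. From $-\nabla u=uf^{p'-1}\nabla f$ we get $\|a\|=f$ and $a\cdot\nabla f=f$ a.e. Testing \eqref{weak} with $\varphi u^{1-p}$, we obtain
\begin{equation}\label{diva}
\int(a\cdot\nabla\varphi+N\varphi)=0\qquad\text{for all Lipschitz }\varphi\text{ with bounded support}.
\end{equation}

For $0<r<t$ let $g(z)=\frac1N(\max\{z,r\}^{-N}-t^{-N})_+$, so that
\[
Ng(z)+zg'(z)=r^{-N}1_{\{z<r\}}-t^{-N}1_{\{z<t\}}.
\]
Let $h$ be Lipschitz and nonincreasing, with $h=1$ on $(-\infty,k]$ and $h=0$ on $[k+1,\infty)$. Take $\varphi=g(f)h(\|x\|-f)$ in \eqref{diva}. Since $a\cdot\nabla(\|x\|-f)\le\|a\|-f=0$, we get
\[
r^{-N}\int_{\{f<r\}}h(\|x\|-f)\le t^{-N}\int_{\{f<t\}}h(\|x\|-f)\le t^{-N}\mu(\{\|x\|<t+k+1\}).
\]
Letting $t\to\infty$ and then $k\to\infty$ gives $\mu(\{f<r\})\le\vartheta r^N$.

By \eqref{lip} and Proposition \ref{basic}(i), the sets $\{f<r\}$ are then bounded, since otherwise $\{f<r+1\}$ would contain infinitely many disjoint unit balls. We may therefore take $\varphi=g(f)$ in \eqref{diva}. It follows that $r^{-N}\mu(\{f<r\})$ is constant, and the constant is positive. Hence $f(x_0)=0$ for some $x_0\in\overline E$. By \eqref{lip},
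\[
\vartheta r^N\le\mu(\{\|x-x_0\|<r\})\le\mu(\{f<r\})\le\vartheta r^N\qquad\text{for all }r>0.
\]
So $f=\|x-x_0\|$, and $x_0$ is a vertex by Proposition \ref{basic}(i).
\end{proof}

\subsection{The Pohozaev inequality and the end of the proof}
Let now $E$ be a cone and $\omega$ be homogeneous. Differentiating $\int\varphi(\lambda x)=\lambda^{-N}\int\varphi$ at $\lambda=1$, we see that
\begin{equation}\label{divx}
\int(x\cdot\nabla\varphi+N\varphi)=0
\end{equation}
for $\varphi\in W^{1,1}(\omega;E)$ with bounded support. Hence $U_0$ solves \eqref{weak} with $Z=U_0^{p-1}x$. The same argument applies at any other vertex.

It remains to check the hypothesis of Proposition \ref{first}. Let $u_\lambda(x)=u(\lambda x)$ with $\lambda>1$, and test \eqref{weak} with $\eta(u_\lambda-u)$. Since $Z\in\partial J(-\nabla u)$,
\[
\int\eta\,u^{p-1}\log(u^p)(u_\lambda-u)\le\int\eta\big(J(-\nabla u_\lambda)-J(-\nabla u)\big)-\int(u_\lambda-u)Z\cdot\nabla\eta.
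\]
Here $\int\eta J(-\nabla u_\lambda)=\lambda^{p-N}\int\eta(x/\lambda)J(-\nabla u)$. Moreover, $(u_\lambda-u)/(\lambda-1)\to x\cdot\nabla u$ in $L^p(B_R)$ as $\lambda\downarrow1$. With $G(u)=u^p(\log u^p-1)/p$, we obtain
\[
\int\eta\,x\cdot\nabla G(u)\le\int\big((p-N)\eta-x\cdot\nabla\eta\big)J(-\nabla u)-\int(x\cdot\nabla u)\,Z\cdot\nabla\eta.
\]
Apply \eqref{divx} to $\eta G(u)$. All integrals over $A_R$ are negligible, so
\[
-N(\En_R-\M_R)\le(p-N)\I_R+\nel.
\]
By \eqref{energy}, this says that $N\M_R-p\I_R\le\nel$. Propositions \ref{first} and \ref{rigid} complete the proof of Theorem \ref{T1}. \hfill$\square$

\section{Proof of Theorem \ref{T2}: the case $p=2$}\label{S4}

Here the Bochner inequality can be localized, and we use a cutoff argument in the spirit of the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Let $\Delta_\omega$ be the weighted Neumann Laplacian, and let ``locally'' mean on bounded subsets of $\overline E$. The space $(\overline E,|\cdot|,\mu)$ is ${\sf RCD}(0,N)$, so the following facts are available.
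\begin{itemize}
\item[(a)] If $g$ is locally in $W^{1,2}$ and $\Delta_\omega g$ is locally bounded, then $g$ is locally Lipschitz \cite{Ji}.
\item[(b)] If $g\in W^{1,2}(\omega;E)$ and $\Delta_\omega g\in L^2(\mu)$, then $D^2g\in L^2(\mu)$. If moreover $g$ is bounded and Lipschitz and $\Delta_\omega g\in W^{1,2}(\omega;E)$, then
\[
\int\chi\big(|D^2g|^2+\nabla g\cdot\nabla\Delta_\omega g\big)+\int\nabla\chi\cdot D^2g\,\nabla g\le0
\]
for every bounded nonnegative $\chi\in W^{1,2}(\omega;E)$; see \cite{Sa} and \cite[Section 3.3]{Gi}.
\end{itemize}

\subsection{Regularity and positivity}
The potential $(\log u^2)_+$ is locally in every $L^q$. Moser's iteration, based on \eqref{Sob}, therefore shows that $u$ is locally bounded. By (a), it is locally Lipschitz.

Choose $y\in E$, $r_0>0$ and $\delta\in(0,1/e)$ such that $u\ge\delta$ for $|x-y|<r_0$. Let $b=\delta e^{-k|x-y|^2}$. Differentiating \eqref{contr} at $t=1$ in its integrated form gives $\Delta_\omega|x-y|^2\le2N$ weakly. Hence, for large $k$,
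\[
-\Delta_\omega b\le(2kN-4k^2|x-y|^2)b\le b\log b^2\qquad\text{where }|x-y|\ge r_0.
\]
The function $t\log t^2$ decreases on $[0,1/e]$. Thus $g=(b-u)_+$ is subharmonic and belongs to $L^2(\mu)$. The Caccioppoli inequality $\int\eta^2|\nabla g|^2\le4\int|\nabla\eta|^2g^2$ forces $g$ to be constant, hence zero. Therefore $u\ge b$, and $v=-\log u^2$ is locally Lipschitz.

\subsection{The localized Bochner inequality}
Let $\phi=v-|x|^2$. By the equation and \eqref{divx},
\[
\Delta_\omega\phi=\tfrac12|\nabla v|^2-2v-2N.
\]
Apply (b) to $\zeta\phi$, where $\zeta$ is a smooth radial cutoff, constant near the origin. The first part of (b) shows that $D^2\phi$ is locally in $L^2$. Hence $\Delta_\omega(\zeta\phi)\in W^{1,2}(\omega;E)$ and $\nabla\Delta_\omega\phi=D^2\phi\,\nabla v$. The second part, with $\chi u^2$ in place of $\chi$, then gives
\begin{equation}\label{locB}
\int u^2\big(\chi|D^2\phi|^2+\nabla\chi\cdot D^2\phi\,\nabla\phi\big)\le0
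\end{equation}
for all bounded nonnegative $\chi\in W^{1,2}(\omega;E)$ with bounded support.

Let $g=(1+|\nabla\phi|^2)^{1/2}$. Then $g\nabla g=D^2\phi\,\nabla\phi$ and $|\nabla g|^2\le(1-g^{-2})|D^2\phi|^2$. Let $\eta=1$ on $B_{R/4}$ and $\eta=0$ outside $B_{R/2}$, with $|\nabla\eta|\le C/R$. For $\chi=\eta^2(1/g+1/R)$, the expression in parentheses in \eqref{locB} equals
\[
\eta^2\,\frac{|D^2\phi|^2-|\nabla g|^2}g+\eta^2\,\frac{|D^2\phi|^2}R+2\eta\Big(1+\frac gR\Big)\nabla\eta\cdot\nabla g.
\]
By Young's inequality, this is at least $\eta^2g^{-3}|D^2\phi|^2-R(1+g/R)^2|\nabla\eta|^2$. For large $R$ we have $g\le CR+|\nabla v|$ on $B_R$, and so
\[
\int_{B_{R/4}}u^2\frac{|D^2\phi|^2}{g^3}\le\frac CR\int_{B_{R/2}}\Big(u^2+\frac{|\nabla u|^2}{R^2}\Big).
\]
Take a sequence along which $\int_{B_R}u^2=o(R)$. By \eqref{Cac}, $\int_{B_{R/2}}|\nabla u|^2\le CR\log R$, so the right side tends to zero. Thus $\phi$ is affine. In particular $u\in L^2(\mu)$, and Theorem \ref{T1} applies. \hfill$\square$

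\section{Application: critical points of the log-Sobolev functional}\label{S5}

\subsection{Proof of Theorem \ref{T3}}
Let $u\ge0$ be a nonzero function in $W^{1,p}(\omega;E)$ with finite $\En$. Since $\mu(E)=\infty$, we have $\I>0$. Multiplying $u$ or the gauge by a positive constant does not affect criticality. We may therefore assume that
\begin{equation}\label{norm}
\En=\I=\frac Np\M.
\end{equation}
Let $J'$ denote the directional derivative of $J$, and put $\Lambda(\Psi)=\int J'(-\nabla u;\Psi)$. This functional is sublinear and continuous on $L^p(\mu;\R^n)$. By \eqref{norm}, the right derivative of $\D(u+t\varphi)$ at $t=0$ is
\begin{equation}\label{der}
\frac p\M\Big(\Lambda(-\nabla\varphi)-\int u^{p-1}\log(u^p)\,\varphi\Big).
\end{equation}

Suppose that $u$ is critical. Then the linear functional $-\nabla\varphi\mapsto\int u^{p-1}\log(u^p)\varphi$ is well defined and dominated by $\Lambda$. By the Hahn--Banach theorem, it is represented by some $Z\in L^{p'}(\mu;\R^n)$ with $\int Z\cdot\Psi\le\Lambda(\Psi)$ for all $\Psi$. The latter means that $Z\in\partial J(-\nabla u)$ a.e., so $u$ is a weak solution. Condition \eqref{growth} holds because $\M<\infty$, and $N\M_R-p\I_R\to0$ by \eqref{norm}. Propositions \ref{first} and \ref{rigid} show that $u=U_{x_0}$ for a vertex $x_0$.

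Conversely, let $x_0$ be a vertex. Up to multiplying the function and the gauge by constants, $ce^{-\lambda\|x-x_0\|^{p'}}$ equals $U_{x_0}$. The latter satisfies \eqref{norm} and \eqref{weak}, so \eqref{der} is nonnegative. \hfill$\square$

\subsection{Necessity of log-concavity}
By Theorem \ref{T3}, on a cone with a log-concave homogeneous weight all nonnegative critical points are Gaussians. For norms, they are the minimizers of $\D$; see \cite[Section 3]{BDK} and \cite{BKT}. Without log-concavity, the Gaussian ceases to be a minimizer for a suitable gauge.

\begin{proposition}\label{nec}
Let $E$ be an open convex cone. Let $\omega\in\mathcal C^2(E)$ be positive, homogeneous of degree $\tau>0$, bounded on $B_1$, and not log-concave. For every $p>1$ there is a gauge for which $e^{-\|x\|^{p'}/p}$ is a critical point of $\D$ but not a minimizer.
\end{proposition}

\begin{proof}
The verification of criticality above uses only homogeneity. For a gauge and $z\in\R^n$, put $u_t=e^{-\|x-tz\|^{p'}/p}$ and $\ell(t)=\log\int u_t^p$. Let $m(t)$ be the mean of $\|x-tz\|^{p'}$ with respect to $u_t^p\mu$. By homogeneity,
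\[
\int e^{-\beta\|x-tz\|^{p'}}=\beta^{-N/p'}e^{\ell(\beta^{1/p'}t)}.
\]
Hence $\ell$ is differentiable for $t>0$, and $p'm(t)=N-t\ell'(t)$. Since $\D(u_t)=\frac Np\log m(t)+m(t)+\ell(t)+{\rm const}$, concavity of the logarithm gives
\[
\D(u_t)-\D(u_0)\le p'(m(t)-m(0))+\ell(t)-\ell(0)=\ell(t)-\ell(0)-t\ell'(t).
\]
So if $u_0$ is a minimizer, then $(\ell(t)-\ell(0))/t$ is nonincreasing on $(0,\infty)$.

The $1$-homogeneous function $\omega^{1/\tau}$ is not concave. Thus it has a positive second derivative at some $\bar x\in E$ in some direction $z$. Adding a multiple of $\bar x$ to $z$, we arrange that $\partial_z\omega(\bar x)=0<\partial_z^2\omega(\bar x)$. Let $\Sigma$ be a narrow closed circular cone around $\bar x$. Extend $\omega$ by zero, and set
\[
\Phi(t)=\int_\Sigma e^{-|x|^{p'}}\omega(x+tz)\,dx.
\]
Taylor's formula applies on $\{|x|\ge Ct\}$. The remaining region contributes $O(t^N)=o(t^2)$, because $N>2$. Hence
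\[
\Phi(t)=\Phi_0+t\Phi_1+\frac{t^2}2\Phi_2+o(t^2),\qquad\Phi_k=\int_\Sigma e^{-|x|^{p'}}\partial_z^k\omega\,dx.
\]
If $\Sigma$ is narrow enough, then $\Phi_0\Phi_2>\Phi_1^2$. In that case $t^{-1}\log(\Phi(t)/\Phi(0))$ is not nonincreasing.

Consider the gauge whose unit ball is the closed $\varepsilon$-neighborhood of $\Sigma\cap\{|x|\le1\}$. By dominated convergence, the corresponding functions $\ell$ tend pointwise to $\log\Phi$ as $\varepsilon\to0$. For small $\varepsilon$, therefore, $u_0$ is not a minimizer.
\end{proof}

\end{document}
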